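\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HS}{\mathbb{R}^3_-}
\newcommand{\p}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}
\renewcommand\Im{\operatorname{Im}}
\newcommand\supp{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{An Inverse Problem for the Magnetic Schr\"odinger Operator on a Half Space with Data on Disjoint Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We study the Schr\"odinger equation in a half space of $\R^3$ at a fixed positive frequency. A real, bounded, compactly supported potential is shown to be determined by Dirichlet data supported in one arbitrary open part of the boundary and Neumann data measured on another. The two parts may be disjoint, and the potential need not be known near them. In the presence of a Lipschitz magnetic potential we recover the magnetic field as well, if the measurements are made in both directions. For absorbing potentials and measurements in one direction, we prove uniqueness whenever no circle or line separates the two parts.

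\tableofcontents

\section{Introduction}

This paper deals with partial boundary data for the magnetic Schr\"odinger operator
\[
L_{A,q}=(-i\nabla+A)^2+q
\]
in $\HS=\{x\in\R^3 \,|\, x_3<0\}$. We write $\Pi=\p\HS$ and work with compactly supported potentials
\begin{equation}\label{class}
A\in W^{1,\infty}_{comp}(\ov{\HS},\R^3),\qquad q\in L^\infty_{comp}(\ov{\HS},\C),\quad \Im q\le0 .
\end{equation}
Their supports may reach $\Pi$. Fix $k>0$. For $f\in H^{3/2}_{comp}(\Pi)$ the problem
\begin{equation}\label{bvp}
(L_{A,q}-k^2)u=0\ \text{ in }\HS,\qquad u|_\Pi=f,\qquad \p_{|x|}u-iku=o(1/|x|),
\end{equation}
has exactly one solution $u=u^f\in H^2_{loc}(\ov{\HS})$, see \cite[Theorem 1.1]{Po}. The Dirichlet to Neumann map (DN-map) is
\[
\Lambda_{A,q}f=(\p_3+iA\cdot e_3)u^f|_\Pi .
\]
It is invariant under gauge transformations that are trivial on $\Pi$, so the quantities to be recovered are $\nabla\times A$ and $q$.

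Let $\Gamma_1,\Gamma_2\subset\Pi$ be nonempty open sets. We ask what follows from
\begin{equation}\label{data}
\Lambda_{A_1,q_1}f|_{\Gamma_1}=\Lambda_{A_2,q_2}f|_{\Gamma_1}\quad\text{for all } f\in C_0^\infty(\Gamma_2).
\end{equation}
Pohjola answered this when both sets reach the region where the medium is known.

\begin{thm}[{\cite[Theorem 1.2]{Po}}, see also \cite{Po2}]\label{thmP}
Let $(A_j,q_j)$, $j=1,2$, satisfy \eqref{class} and be supported in an open ball $B$. If both $\Gamma_1$ and $\Gamma_2$ meet $\Pi\setminus\ov B$, then \eqref{data} implies $\nabla\times A_1=\nabla\times A_2$ and $q_1=q_2$.
\end{thm}

Our main result requires no relation between the sets and the supports. We call $\Gamma_1$ and $\Gamma_2$ \emph{separated} if they lie on different sides of some circle or straight line in $\Pi$.

\begin{thm}\label{main}
Let $k>0$, let $(A_j,q_j)$, $j=1,2$, satisfy \eqref{class}, and let $\Gamma_1,\Gamma_2\subset\Pi$ be nonempty open sets for which \eqref{data} holds. Assume one of the following.
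\begin{itemize}
\item[(a)] $q_1$ and $q_2$ are real, and \eqref{data} also holds with $\Gamma_1$ and $\Gamma_2$ interchanged.
\item[(b)] $\Gamma_1$ and $\Gamma_2$ are not separated.
\end{itemize}
Then $\nabla\times A_1=\nabla\times A_2$ and $q_1=q_2$ in $\HS$.
\end{thm}

When $A=0$ the kernel of the DN-map is symmetric, so the second condition in (a) is automatic. No geometric hypothesis is then left.

\begin{cor}\label{cor}
Let $k>0$, let $q_1,q_2\in L^\infty_{comp}(\ov{\HS},\R)$, and let $\Gamma_1,\Gamma_2\subset\Pi$ be any nonempty open sets. If $\Lambda_{0,q_1}f=\Lambda_{0,q_2}f$ on $\Gamma_1$ for all $f\in C_0^\infty(\Gamma_2)$, then $q_1=q_2$.
\end{cor}

The corollary is false for $k=0$, see Subsection \ref{sec:zero}. Condition (b) holds when the sets intersect, and also for many disjoint sets, such as four arbitrarily small discs placed along a line and assigned alternately to $\Gamma_1$ and $\Gamma_2$. By analyticity, a set which meets $\Pi\setminus\ov B$ may be enlarged by all of $\Pi\setminus \ov B$. Hence the statement of case (b) contains Theorem \ref{thmP}, which we use in the last step of the proof. For separated sets we do not settle the cases outside (a), that is, non-real $q$, or a magnetic field measured in one direction only.

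On bounded domains with full data, the magnetic problem was solved under successively weaker assumptions in \cite{Sun}, \cite{NSU} and \cite{KU}, among other works. The half space with $A=0$ was treated by Lassas, Cheney and Uhlmann \cite{LCU}, and the slab in \cite{LU} and \cite{KLU}. The slab results and Theorem \ref{thmP} use the reflection argument of Isakov \cite{Is}. Two arbitrary boundary sets are known to suffice if the potentials are given near the whole boundary, see \cite{AU}, \cite{KLU}.

The case of a single arbitrary set $\Gamma_1=\Gamma_2$ on a compact manifold was solved in 2026 in the preprints \cite{OA1}, \cite{OA2} of OpenAI. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} extended this to smooth magnetic and electric potentials, and to bounded $q$ when a smooth $A$ is fixed. See also \cite{CJLT} and \cite{FK}. These results require a common set of sources and receivers. For disjoint sets, Imanuvilov, Uhlmann and Yamamoto \cite{IUY} proved uniqueness in two dimensions for certain interlacing arcs, while Daud\'e, Kamran and Nicoleau \cite{DKN1}, \cite{DKN2} gave counterexamples on compact manifolds. We know of no earlier result at a fixed frequency for two arbitrary disjoint sets and a bounded potential which is unknown near them.

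We borrow from \cite{OA1} the idea of a \emph{mixed Green kernel}, which solves one of the two equations in each variable. There it is continued locally, starting from a region where the coefficients agree. No such region is available here, and we use the behaviour at infinity instead. We construct a matrix which matches the incident waves of the two media, and prove that its entries grow at most polynomially. This forces the mixed kernel to have singularities of finite order at distant boundary points. From this we deduce that the DN-maps agree far out on $\Pi$.

Section 2 collects facts on the direct problem. Subsections 3.1--3.3 show that the existence of the matrix implies uniqueness. It is constructed in Subsection 3.4 in case (a), and in Subsections 3.5 and 3.6 in case (b). The Carleman estimates are in the appendix.

\section{The direct problem}

After a dilation we have $k=1$. We write $\|u\|_\Omega=\|u\|_{L^2(\Omega)}$, $B_\rho=B(0,\rho)$ and $\tilde x=(x_1,x_2,-x_3)$. The constant $C$ may change from line to line.

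\subsection{Reflection and the Green function}

By \cite[Lemma 3.1]{Po} we may assume that $A\cdot e_3=0$ on $\Pi$. Extend the normal component of $A$ to an odd function of $x_3$, and the other components and $q$ to even functions. This gives an operator on $\R^3$,
\[
P=L_{A,q}-1=-\Delta-1+V,
\]
which commutes with the reflection. Here $V$ is of first order, with bounded coefficients supported in an open ball $B$ centred on $\Pi$. The transpose $P^t=L_{-A,q}-1$ is of the same kind. By \cite[Section 2]{Po}, $P$ has a unique outgoing inverse $\cR:L^2_{comp}\to H^2_{loc}$, and $\cR^t$ is the outgoing inverse of $P^t$. The subscript $0$ refers to $V=0$.

\emph{All solutions below are odd in $x_3$.} In particular $u^f$ is extended to an odd function. A solution defined on all of $\R^3$ is called \emph{entire}.

Let $G(x,y)$ be the outgoing Dirichlet Green function of the half space, extended to be odd in each variable. For $y\ne x,\tilde x$ it satisfies $P_xG=P^t_yG=0$. We call a function which is odd and solves an equation of this kind in each variable a \emph{bisolution}. By interior estimates a bisolution $K$ and its derivatives $\nabla_xK$, $\nabla_yK$, $\nabla_x\nabla_yK$ are continuous. Green's formula gives
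\[
u^f(x)=-\int_\Pi\p_{y_3}G(x,y)f(y)\,dy,\qquad x\notin\supp f .
\]
Thus, off the diagonal, the kernel of $-\Lambda_{A,q}$ is
\[
\lambda(x,y)=\p_{x_3}\p_{y_3}G(x,y),\qquad x,y\in\Pi .
\]
The difference $G-G_0$ is real analytic when $x,y\notin\ov B$, and
\begin{equation}\label{lam0}
\lambda_0(x,y)=\frac{\cos r+r\sin r}{2\pi r^3}+i\,\frac{\sin r-r\cos r}{2\pi r^3},\qquad r=|x-y| .
\end{equation}

\subsection{Spherical waves}

Let $Y_\alpha$ be a real orthonormal basis of the spherical harmonics that are odd in $x_3$, and let $l=|\alpha|\ge1$ be the degree of $Y_\alpha$. With the spherical Bessel functions $j_l$, $y_l$ and $h_l=j_l+iy_l$ we set
\[
J_\alpha=j_l(|x|)Y_\alpha(x/|x|),\qquad Z_\alpha=y_l(|x|)Y_\alpha(x/|x|),\qquad H_\alpha=J_\alpha+iZ_\alpha .
\]
Put $\gamma_l=1/(2l+1)!!$. As $l\to\infty$, uniformly for bounded complex $r\neq0$,
\begin{equation}\label{bessel}
j_l(r)\sim\gamma_lr^l,\qquad y_l(r)\sim-r^{-l-1}/\gamma_{l-1},
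\end{equation}
and $h_l$ has no positive zeros. For this and the expansions used below, see \cite[Chapter 2]{CK}.

We identify an entire solution $w=\sum w_\alpha J_\alpha$ of the Helmholtz equation with its sequence of coefficients. Its part of degree $l$ is $w_l$, with Euclidean norm $|w_l|$. Let $\cE_n$ be the space of $w$ of degree at most $n$, and $\cE$ the space of $w$ with $|w_l|\le C^l$ for some $C$. Matrices acting on such sequences are split into blocks $X_{ml}$ according to degree.

The total field with incident wave $w$ is
\[
\Psi w=w-\cR Vw .
\]
The map $\Psi$ is a bijection onto the entire solutions of $Pu=0$, with inverse $u\mapsto u+\cR_0Vu$. Hence
\begin{equation}\label{scat}
\|\Psi w-w\|_{H^2(B_\rho)}\le C_\rho\min\big(\|w\|_B,\|\Psi w\|_B\big).
\end{equation}
The addition formula for $G_0$ gives
\begin{equation}\label{addition}
G(x,y)=2i\sum_\alpha\Psi J_\alpha(x)H_\alpha(y)\quad\text{if }\{x\}\cup\ov B\subset B_{|y|}.
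\end{equation}
If $q$ is real, then $V$ is formally symmetric. The identity $\cR=(1-\cR V)\cR_0$ and its adjoint then yield $\cR-\cR^*=(1-\cR V)(\cR_0-\cR_0^*)(1-V\cR^*)$, that is,
\begin{equation}\label{stone}
G(x,y)-\ov{G(y,x)}=4i\sum_\alpha\Psi J_\alpha(x)\,\ov{\Psi J_\alpha(y)} .
\end{equation}

We shall need to move the origin within $\Pi$. For $c\in\Pi$ let $U(c)$ be the matrix of $w\mapsto w(\cdot+c)$. Since $4\pi i^lJ_\alpha(x)=\int_{S^2}e^{ix\cdot\omega}Y_\alpha\,d\omega$, this real matrix corresponds to multiplication by $e^{ic\cdot\omega}$ on $L^2(S^2)$. Multiplication by $c\cdot\omega$ changes the degree by one, so
\begin{equation}\label{transl}
U(c)^t=U(c)^{-1}=U(-c),\qquad \|U(c)_{ml}\|\le e^{|c|}\frac{|c|^{|m-l|}}{|m-l|!}.
\end{equation}

\section{The inverse problem: Proof of Theorem \ref{main}}

The subscript $j=1,2$ now refers to $(A_j,q_j)$. From \eqref{data} we only use that
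\begin{equation}\label{kerdata}
\lambda_1(x,y)=\lambda_2(x,y),\qquad x\in\Gamma_1,\ y\in\Gamma_2,\ x\ne y .
\end{equation}

\subsection{Transfer matrices}

In Subsections 3.1--3.4 the sets $\Gamma_1$ and $\Gamma_2$ are discs with disjoint closures. We enlarge $B$ so that it contains these closures.

Let $\Psi_j'$ be the analogue of $\Psi_j$ for $P_j^t$. In case (b) it is formed with the outgoing inverse. In case (a) we use the incoming inverse, so that $\Psi'_jw=\ov{\Psi_j\ov w}$. The choice makes no difference in Subsections 3.1--3.3. Define
\[
N_jw=\p_3\Psi_jw|_{\Gamma_1},\qquad N_j'w=\p_3\Psi_j'w|_{\Gamma_2}.
\]
These four maps are injective on $\cE$ by unique continuation. By \eqref{bessel} and \eqref{scat} each of them satisfies
\begin{equation}\label{Nupper}
\|Nw_l\|_{L^2}\le C^l\gamma_l|w_l| .
\end{equation}

\begin{defn}
A transfer matrix from $P_1$ to $P_2$ is a matrix $\Theta$ with $\|\Theta_{ml}\|\le C^{m+l}$ such that, on finite sequences,
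\[
N_2\Theta=N_1\qquad\text{and}\qquad N_1'\Theta^t=N_2' .
\]
\end{defn}

The two identities extend to sequences that decay faster than every exponential. So by \eqref{transl}, if the origin is moved to $c\in\Pi$, then $\Theta^c=U(c)\Theta U(c)^{-1}$ is a transfer matrix in the new basis. The definition is also invariant under the substitution
\begin{equation}\label{sym}
(P_1,P_2,\Psi_1,\Psi_2,\Gamma_1,\Theta)\longleftrightarrow(P_2^t,P_1^t,\Psi_2',\Psi_1',\Gamma_2,\Theta^t).
\end{equation}
The next two subsections prove the following criterion.

\begin{prop}\label{criterion}
Suppose that \eqref{kerdata} holds and that there are transfer matrices from $P_1$ to $P_2$ and from $P_2$ to $P_1$. Then $\nabla\times A_1=\nabla\times A_2$ and $q_1=q_2$.
\end{prop}

\subsection{Polynomial bounds}

Place the origin at a point $a\in\Gamma_1$ and fix any $R\ge1$ with $B\subset B_{R/2}$. Constants may depend on $a$ and $R$. We first split a solution into pieces that behave like homogeneous polynomials.

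\begin{lem}\label{decomp}
There is an integer $n_0$ with the following property. If $0<\rho\le R$ and $u\in H^2(B_\rho)$ solves $P_1u=0$, then $u=\sum_{n\ge n_0}\Psi_1w^n$ in $H^2_{loc}(B_\rho)$, where $w^n\in\cE_n$ and
\[
\big\||x|^{n_0-n}\Psi_1w^n\big\|_{B_R}\le C\rho^{-n}\|u\|_{H^2(B_\rho)} .
\]
The constant is uniform for $\rho$ bounded away from zero. If $\rho=R$ and $u\in\Psi_1\cE_l$ with $l\ge n_0$, one can take $w^n=0$ for $n>l$.
\end{lem}

\begin{proof}
Let $\phi\in L^2(B_{2R})$ be odd, with $\int\phi\,\Psi_1w=0$ for all $w\in\cE_n$, and let $v=\cR_1^t\phi$. By \eqref{addition}, the expansion of $v$ in $|x|>2R$ contains only $H_\alpha$ with $|\alpha|>n$. Put $\tau=n-m_1$, where $m_1$ will be fixed in a moment. For large $\tau$ we apply \eqref{carlP} to a cutoff of $v$ and use \eqref{cacc}. This gives
\[
\||x|^\tau v\|_{B_{3R}}\le C\||x|^\tau\phi\|_{B_{2R}}+C\||x|^\tau v\|_{B_{5R}\setminus B_{4R}} .
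\]
By \eqref{bessel} and orthogonality, the last norm is at most $C(3/4)^{m_1}\||x|^\tau v\|_{B_{3R}\setminus B_{2R}}$. We fix $m_1$ so large that this term is absorbed.

Extend $u$ to an odd function $\hat u\in H^2$ supported in $B_{2R}$. Since $P_1\hat u=0$ in $B_\rho$,
\[
\Big|\int\hat u\phi\Big|=\Big|\int(P_1\hat u)v\Big|\le C\rho^{-\tau}\|u\|_{H^2(B_\rho)}\||x|^\tau\phi\|_{B_{2R}} .
\]
By the Hahn--Banach theorem there is an odd $z$ with $\||x|^{-\tau}z\|_{B_{2R}}\le C\rho^{-\tau}\|u\|_{H^2(B_\rho)}$ and $\int(\hat u-z)\phi=0$ for all such $\phi$. As $\Psi_1\cE_n$ is finite dimensional, $s_n=\hat u-z$ belongs to it. This holds for all $n\ge n_0$, with some $n_0>m_1$. Moreover $s_n\to u$ on every smaller ball. Take $\Psi_1w^{n_0}=s_{n_0}$ and $\Psi_1w^n=s_n-s_{n-1}$ for $n>n_0$. For the last assertion, replace $s_n$ by $u$ when $n\ge l$.
\end{proof}

For $w\in\cE$ and an integer $\tau\ge1$ set
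\[
[w]_\tau=\big\|(|x|+1/\tau)^{-\tau}\Psi_2w\big\|_{B_{2R}}+\sup_m\gamma_m(2R)^{m-\tau}|w_m| .
\]

\begin{lem}\label{lowmodes}
There is an integer $m_0$ such that, if $\tau\ge m_0$, $w,w'\in\cE$ and $N_2w=N_1w'$, then
\[
[w]_\tau\le C\tau\big\|\max(|x|,1/\tau)^{-\tau}\Psi_1w'\big\|_{B_R}+C\sum_{i>\tau-m_0}\gamma_i(4R)^{i-\tau}|w_i| .
\]
\end{lem}

\begin{proof}
Let $X$ be the first term of $[w]_\tau$, and $X'$ the first term on the right of the claim. Lemma \ref{cauchycarl} gives $X\le X'+C\||x|^{-\tau}\Psi_2w\|_{B_{4R}\setminus B_{3R}}$. By \eqref{scat},
\[
\||x|^{-\tau}(\Psi_2w-w)\|_{B_{4R}\setminus B_R}\le CR^{-\tau}\|\Psi_2w\|_{B_{R/2}}\le C2^{-\tau}X .
\]
So for large $\tau$,
\[
X+\||x|^{-\tau}w\|_{B_{2R}\setminus B_R}\le CX'+C\||x|^{-\tau}w\|_{B_{4R}\setminus B_{3R}} .
\]
Different degrees are orthogonal in the two norms of $w$. A degree $m\le\tau$ has norm at least $c\gamma_m(2R)^{m-\tau}|w_m|$ on the left, and at most $C\gamma_m(3R)^{m-\tau}|w_m|$ on the right. Thus the degrees $m\le\tau-m_0$ are absorbed if $m_0$ is large. The other degrees, both on the right and in the supremum defining $[w]_\tau$, are bounded by the sum in the claim.
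\end{proof}

Let $\Theta$ be a transfer matrix. Suppose that $n\ge n_0$, $w\in\cE_n$ and $\||x|^{n_0-n}\Psi_1w\|_{B_R}\le1$. Then $\|w\|_{B_R}\le CR^n$ by \eqref{scat}, so $|w_m|\le CmR^{n-m}/\gamma_m\le Cn/\gamma_n$ for $m\le n$. Applying Lemma \ref{lowmodes} to $\Theta w$ and $w$, we obtain for every integer $\nu\ge m_0$
\begin{equation}\label{key}
[\Theta w]_{n+\nu}\le C(n+\nu)^{\nu+n_0+1}+Cn^2\sum_{j>\nu-m_0}\frac{\gamma_{n+j}}{\gamma_n}(4R)^{j-\nu}\max_{m\le n}\|\Theta_{n+j,m}\| ,
\end{equation}
with $C$ independent of $n$ and $\nu$.

This estimate controls the blocks of $\Theta$ that do not raise the degree by much. Its counterpart on $\Gamma_2$ controls the blocks that do not lower it. Together they control the whole matrix.

\begin{prop}\label{poly}
For any origin in $\Pi$, a transfer matrix satisfies $\|\Theta_{ml}\|\le C(m+l)^p$ for some $p$.
\end{prop}

\begin{proof}
Fix $a\in\Gamma_1$, $b\in\Gamma_2$, and $C_1\ge1$ with $\|\Theta^a_{ml}\|\le C_1^{\max(m,l)}$. For $p,L\ge1$ put
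\[
W(n)=(n+p)^pC_1^{\max(n-L,0)},\qquad \|X\|_W=\sup_{m,l}\frac{\|X_{ml}\|}{W(\max(m,l))}.
\]
Then $\|\Theta^a\|_W<\infty$, and $W(n+j)\le(eC_1)^jW(n)$ for $j\ge0$. Let $U=U(b-a)$ and
\[
\eps_j=e^{|b-a|}(eC_1|b-a|)^{|j|}/|j|!\quad(j\in\mathbb Z),\qquad C_2=\Big(\sum_j\eps_j\Big)^2 .
\]
By \eqref{transl}, conjugation by $U^{\pm1}$ increases $\|\cdot\|_W$ by a factor of at most $C_2$. Choose an integer $\mu$ with $\sum_{|i|+|j|>\mu}\eps_i\eps_j\le1/(4C_2)$. Neither $C_2$ nor $\mu$ depends on $p$ or $L$.

We claim that for each $\delta>0$, if $p$ is large enough, then
\begin{equation}\label{claim}
\|\Theta^a_{ml}\|\le\big(C_\delta+\delta\|\Theta^a\|_W\big)W(l)\quad\text{for } m\le l+\mu,
\end{equation}
with $p$ and $C_\delta$ independent of $L$. We may assume $l\ge n_0$. Let $w$ be a unit vector of degree $l$. Then $\|\Psi_1w\|_{H^2(B_R)}\le Cl^2\gamma_lR^l$, and Lemma \ref{decomp} gives $w=\sum_{n=n_0}^lw^n$ with
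\[
\||x|^{n_0-n}\Psi_1w^n\|_{B_R}\le Cl^2\gamma_lR^{l-n}.
\]
Let $r_n$ be the right side of \eqref{key}. For $m\le l+\mu$ the definition of $[\,\cdot\,]_{n+\nu}$ gives
\[
|(\Theta^aw^n)_m|\le Cl^2\,\frac{\gamma_l(2R)^l}{\gamma_m(2R)^m}\,2^{n-l}(2R)^\nu r_n\le Cl^{\mu+2}2^{n-l}(2R)^\nu r_n .
\]
For $j\ge\mu+4$ we have $\gamma_{n+j}/\gamma_n\le n^{-\mu-4}/(j-\mu-4)!$. The maximum in \eqref{key} is at most $(eC_1)^j\|\Theta^a\|_WW(l)$, and $\sum_{n\le l}(l/n)^{\mu+2}2^{n-l}\le C$. Summing over $n$, we find for large $\nu$
\[
\|\Theta^a_{ml}\|\le C_\nu l^{\mu+\nu+n_0+3}+C\|\Theta^a\|_WW(l)\sum_{j>\nu-m_0}\frac{(4eRC_1)^j}{(j-\mu-4)!}.
\]
Here $C$ is independent of $\nu$, $p$ and $L$. Choosing first $\nu$ and then $p$ proves \eqref{claim}. By \eqref{sym} we also have
\begin{equation}\label{claimb}
\|\Theta^b_{ml}\|\le\big(C_\delta+\delta\|\Theta^b\|_W\big)W(m)\quad\text{for } m\ge l .
\end{equation}

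Write $\Theta^a=X+X'$, where $X'$ consists of the blocks with $m>l+\mu$. Then $\Theta^b=UXU^{-1}+UX'U^{-1}$. If $m<l$, a nonzero term $U_{mm'}X'_{m'l'}(U^{-1})_{l'l}$ has $|m-m'|+|l-l'|>\mu$. We use this and \eqref{claim} for $m<l$, and \eqref{claimb} for $m\ge l$. The result is
\[
\|\Theta^b\|_W\le C_\delta+\delta\|\Theta^b\|_W+C_2\big(C_\delta+\delta\|\Theta^a\|_W\big)+\frac{\|\Theta^a\|_W}{4C_2}.
\]
Now $\|\Theta^a\|_W\le C_2\|\Theta^b\|_W<\infty$. With $\delta=1/(4+4C_2^2)$ we get a bound for $\|\Theta^b\|_W$ that is independent of $L$. Let $L\to\infty$, and use \eqref{transl} to pass to any other origin.
\end{proof}

\begin{prop}\label{balls}
Suppose that there is a transfer matrix from $P_1$ to $P_2$, and let $a\in\Gamma_1$. For every $\rho>0$ and every solution of $P_1u=0$ in $B(a,\rho)$ there is a unique solution $T_au$ of $P_2T_au=0$ in $B(a,\rho)$ with $\p_3T_au=\p_3u$ on $\Gamma_1\cap B(a,\rho)$. For each compact interval $I\subset(0,\infty)$ there are $C$ and $p$ such that
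\[
\|T_au\|_{B(a,\rho')}\le C(\rho-\rho')^{-p}\|u\|_{H^2(B(a,\rho))},\qquad \rho'<\rho,\quad \rho,\rho'\in I .
\]
\end{prop}

\begin{proof}
Uniqueness follows from unique continuation. We may therefore shrink $\rho$ and assume $u\in H^2(B(a,\rho))$. Take $R\ge\max I$ and decompose $u$ by Lemma \ref{decomp}. For fixed $\nu$, the right side of \eqref{key} is at most $Cn^{p'}$ for some $p'$, by Proposition \ref{poly}. With $\tau=n+\nu$ we obtain
\[
\|\Psi_2\Theta^aw^n\|_{B(a,\rho')}\le Cn^{p'}(\rho'+1/\tau)^\tau\rho^{-n}\|u\|_{H^2}\le Cn^{p'}(\rho'/\rho)^n\|u\|_{H^2}.
\]
Hence $T_au=\sum_n\Psi_2\Theta^aw^n$ has the stated properties.
\end{proof}

By \eqref{sym} there are also operators $T_b'$, $b\in\Gamma_2$. They take solutions of $P_2^t$ to solutions of $P_1^t$ on balls centred at $b$, preserve the Neumann data on $\Gamma_2$, and obey the same bound.

\subsection{Moving the data away from the potentials}

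\begin{proof}[Proof of Proposition \ref{criterion}]
\emph{Step 1. A mixed kernel.} Let $a\in\Gamma_1$, $b\in\Gamma_2$, and set
\[
K(x,y)=\begin{cases}T_a[G_1(\cdot,y)](x),&|x-a|<|y-a|,\\ T_b'[G_2(x,\cdot)](y),&|y-b|<|x-b|.\end{cases}
\]
Both expressions are bisolutions, for $P_2$ in $x$ and $P_1^t$ in $y$. On $\Pi\times\Pi$ near $(a,b)$ their derivatives $\p_{x_3}\p_{y_3}$ are $\lambda_1$ and $\lambda_2$, which agree by \eqref{kerdata}. A pair $(x,y)$ lies in both regions exactly when its bisecting plane strictly separates $a$ from $b$, with $x$ on the side of $a$. These planes form a connected family, and $y$ is determined by $x$ and the plane. So the overlap is connected, and $K$ is well defined by unique continuation.

\emph{Step 2. Singularities of finite order.} Put $E=\Pi\setminus\ov B$. Let $x\in E$ satisfy $a=(1-s)x+sb$ with $0<s<1$, and be so distant that $\Gamma_2\subset B(b,|x-b|)$. For every $y$,
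\[
\big(|y-a|^2-|x-a|^2\big)+s\big(|x-b|^2-|y-b|^2\big)=(1-s)|y-x|^2 .
\]
Thus $\kappa(y)=\p_{x_3}K(x,y)$ is defined, and solves $P_1^t\kappa=0$, for all $y\ne x$. For $y$ near $x$, one of $|y-a|-|x-a|$ and $|x-b|-|y-b|$ is at least $c|y-x|^2$. Proposition \ref{balls} and interior estimates therefore bound $\kappa(y)$ by a negative power of $|y-x|$. For large $|y|$, $\kappa(y)$ is a fixed bounded functional on $L^2$ of a ball, applied to $G_1(\cdot,y)$. Hence $\kappa$ is outgoing.

Near $x$, then, $\kappa$ is a regular solution plus a finite combination of the $H_\alpha(y-x)$. Each $H_\alpha$ is a combination of tangential derivatives of $\p_3h_0(|\cdot|)$, because $\p_3^2$ can be eliminated by the Helmholtz equation. Subtracting the corresponding derivatives of $\p_{x_3}G_1(x,\cdot)$ from $\kappa$ leaves an entire outgoing solution, which vanishes. So, with a finite sum over tangential derivatives,
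\begin{equation}\label{finite}
\p_{x_3}\p_{y_3}K(x,y)=\sum_\beta c_\beta\,\p_x^\beta\lambda_1(x,y),\qquad y\in\Pi\setminus\{x\}.
\end{equation}
For $y\in\Gamma_2$ the left side is $\lambda_2(x,y)$.

\emph{Step 3. The order is zero.} The maps $x\mapsto\lambda_j(x,\cdot)\in L^2(\Gamma_2)$ are real analytic on the connected set $E$. For each $x\in E$ the functions $\p_x^\beta\lambda_1(x,\cdot)$ are linearly independent. Indeed, by unique continuation a relation between them gives $\sum c_\beta\p_x^\beta\p_{x_3}G_1(x,y)=0$ for all $y\neq x$, and the leading singularity at $y=x$ excludes this.

As $a$ varies, the points $x$ of Step 2 fill an open subset of $E$. Hence for some $d$ the Gram determinant of $\lambda_2(x,\cdot)$ and the $\p_x^\beta\lambda_1(x,\cdot)$, $|\beta|\le d$, vanishes on a set of positive measure, and so on all of $E$. By Cramer's rule $\lambda_2=D\lambda_1$ on $E\times\Gamma_2$, where $D$ is a differential operator in $x$ with analytic coefficients on $E$. Interchanging $P_1$ and $P_2$ gives $\lambda_1=\hat D\lambda_2$. Linear independence implies $\hat DD=1$. The orders of nonzero analytic differential operators add under composition, so $D$ is multiplication by a nowhere vanishing analytic function $c$. The coefficients in \eqref{finite} are determined by its restriction to $\Gamma_2$, and therefore \eqref{finite} reads
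\[
\p_{x_3}\p_{y_3}K(x,y)=c(x)\lambda_1(x,y).
\]
By \eqref{sym} there is likewise an analytic function $c'$ on $E$ such that $\p_{x_3}\p_{y_3}K(x,y)=c'(y)\lambda_2(x,y)$ for distant $y$ on the line through $a$ and $b$, beyond $b$. The functions $c$ and $c'$ do not depend on $a$ or $b$.

\emph{Step 4. Conclusion.} We have shown that
\[
c(x)\lambda_1(x,y)=c'(y)\lambda_2(x,y)
\]
whenever $x,y\in E$ are distant and the segment from $x$ to $y$ meets first $\Gamma_1$ and then $\Gamma_2$. Such pairs form a nonempty open set, so the identity holds for all $x\ne y$ in $E$ by analyticity. Since $\lambda_j-\lambda_0$ is analytic on $E\times E$, formula \eqref{lam0} shows that $c(x)-c'(y)=|x-y|^3F(x,y)$ near the diagonal, with $F$ analytic. Restricting to lines through $x$, we see that both sides vanish. Hence $c$ and $c'$ are the same nonzero constant, and $\lambda_1=\lambda_2$ on $E\times E$ off the diagonal. Theorem \ref{thmP}, applied to two disjoint discs in $E$, completes the proof.
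\end{proof}

\subsection{Real electric potentials}

Assume (a), and shrink $\Gamma_1,\Gamma_2$ to discs with disjoint closures. Now $\lambda_1=\lambda_2$ on both $\Gamma_1\times\Gamma_2$ and $\Gamma_2\times\Gamma_1$. By \eqref{stone},
\begin{equation}\label{factor}
N_1(N_1')^t=N_2(N_2')^t,
\end{equation}
where $(N_j')^t$ maps $f\in L^2(\Gamma_2)$ to the sequence $\int_{\Gamma_2}fN_j'J_\alpha$.

\begin{lem}\label{observe}
Let $N$ be one of $N_j,N_j'$. If $w\in\cE_n$, then $\gamma_m|w_m|\le C^n\|Nw\|_{L^2}$ for all $m$.
\end{lem}

\begin{proof}
Let $u$ be the total field of $w$, and let $\ov B\subset B_R$. By \eqref{bessel} and \eqref{scat} we have $\|u\|_{B_{2R}}\le C^n\|u\|_{B_R}$. Inserting this in \eqref{holder} gives $\|u\|_{B_R}\le C^n\|Nw\|_{L^2}$. Finally $\gamma_m|w_m|\le C^n\|w\|_{B_R}$ and $\|w\|_{B_R}\le C\|u\|_{B_R}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (a)]
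Let $w$ be a unit vector of degree $l$. By Lemma \ref{observe} and duality, for each $n\ge l$ there is $f_n\in L^2(\Gamma_2)$ with $\|f_n\|\le C^n/\gamma_l$ such that $(N_1')^tf_n$ agrees with $w$ in all degrees up to $n$. Put $f_{l-1}=0$ and
\[
z^n=(N_2')^t(f_n-f_{n-1}),\qquad n\ge l .
\]
By \eqref{Nupper}, $|z^n_m|\le C^{m+n}\gamma_m/\gamma_l$. The sequence $(N_1')^t(f_n-f_{n-1})$ vanishes in degrees below $n$, so \eqref{factor} and \eqref{Nupper} give
\[
\|N_2z^n\|\le\frac{C^n}{\gamma_l}\sum_{i\ge n}C^i\gamma_i^2\le C^n\gamma_n^2/\gamma_l .
\]
The image under $N_2$ of the part of $z^n$ of degree at least $n$ obeys the same bound. Lemma \ref{observe}, applied to the remaining part, gives $|z_m^n|\le C^n\gamma_n^2/(\gamma_l\gamma_m)$ for $m<n$. Thus $|z^n_m|\le C^{m+n}\gamma_n/\gamma_l$ for every $m$.

For basis vectors $w$ define $\Theta w=\sum_{n\ge l}z^n$. Then $\|\Theta_{ml}\|\le C^{m+l}$, and
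\[
N_2\Theta w=\lim_{n\to\infty}N_2(N_2')^tf_n=\lim_{n\to\infty}N_1(N_1')^tf_n=N_1w .
\]
The same construction, applied to the transpose of \eqref{factor}, gives a matrix $\Theta'$ with the same bound and $N_1'\Theta'=N_2'$. With absolutely convergent sums,
\[
N_2\Theta(N_1')^t=N_1(N_1')^t=N_2(N_2')^t=N_2(\Theta')^t(N_1')^t .
\]
Since $N_2$ and $N_1'$ are injective on $\cE$, we get $\Theta'=\Theta^t$. So $\Theta$ is a transfer matrix. The hypotheses are symmetric in $P_1$ and $P_2$, and Proposition \ref{criterion} applies.
\end{proof}

\subsection{Continuing the mixed kernel}

We return to general open sets $\Gamma_j$ and complex $q_j$, and assume \eqref{kerdata}. Fix distinct points $a\in\Gamma_1$, $b\in\Gamma_2$, and put
\[
\varphi(x)=\log\frac{|x-a|}{|x-b|},\qquad\varphi(a)=-\infty,\quad\varphi(b)=+\infty,\quad\varphi(\infty)=0 .
\]
Its sublevel and superlevel sets are round balls in $\R^3\cup\{\infty\}$. For a smooth real function $\phi$ with $\nabla\phi\ne0$ let
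\[
\cQ\phi=\phi''(\nu,\nu)+\max_{e\perp\nu,\,|e|=1}\phi''(e,e),\qquad\nu=\nabla\phi/|\nabla\phi| .
\]
A M\"obius change of variables multiplies $\cQ\phi$ by a positive factor, since the corrections to the two terms cancel. As $\varphi=\log|X|$ in a suitable M\"obius coordinate $X$, we have $\cQ(\pm\varphi)=0$. Also $\cQ(F\circ\phi)=F'\cQ\phi+F''|\nabla\phi|^2$ when $F'>0$.

Let $u_n$ be odd functions, bounded in $L^2_{loc}(\R^3)$, with $Pu_n=0$ in an open set $\Omega$. Their \emph{profile} is
\[
h(x)=\lim_{\rho\to0}\limsup_{n\to\infty}\max\Big(-2,\frac1n\log\|u_n\|_{B(x,\rho)}\Big),\qquad h(\infty)=\limsup_{x\to\infty}h(x).
\]
It is upper semicontinuous and even in $x_3$, and $-2\le h\le0$.

\begin{lem}\label{profile}
\begin{itemize}
\item[(i)] $h-\phi$ has no local maximum at a point of $\Omega$ where $\cQ\phi<0$.
\item[(ii)] If $\R^3\setminus\Omega$ is bounded, $F'(0)\ne0$ and $F''(0)<0$, then $h-F\circ\varphi$ has no local maximum at $\infty$.
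\item[(iii)] $t\mapsto\max_{\varphi=t}h$ is convex on each open interval $I$ with $\R^3\cap\varphi^{-1}(I)\subset\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose $x_0$ is such a maximum. Then $h(x_0)>-2$, since $\phi$ has no local minimum there. Adding a constant and $|x-x_0|^4$ to $\phi$, we make the maximum strict and equal to zero. Apply \eqref{horm} with $\tau=n$ to $\chi u_n$, where $\chi$ is a cutoff equal to one near $x_0$. By interior estimates the right side decays exponentially in $n$. The left side does not, because $h(x_0)=\phi(x_0)$.

(ii) Suppose there is such a maximum. Choose a M\"obius coordinate $X$ in which $\phi=F\circ\varphi$ is an increasing function of $-\log|X|$ near the point $X_\infty$ corresponding to $\infty$. The Hessian of $-\log|X|$ has eigenvalues $|X|^{-2}(1,-1,-1)$, so its trace on every plane is nonpositive. Since $F''<0$, the Hessian of $\phi$ has negative trace on every plane. For small $r$ and all $\eps>0$ the same is true of
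\[
\psi=\phi+|X-X_\infty|^4-\eps\log(|X-X_\infty|/r),\qquad 0<|X-X_\infty|\le r .
\]
By the definition of $h(\infty)$, for small $\eps$ the function $h-\psi$ attains its maximum at an interior point $X_0\ne X_\infty$. Add $|X-X_0|^4$ to $\psi$ and restrict to a small closed ball about $X_0$.

The gradient of $\psi$ may vanish at $X_0$, so we use a translation argument from the theory of viscosity solutions, cf.\ \cite{BG}. For small $Y$, the maximum $m(Y)$ of $h(X)-\psi(X-Y)$ is attained at an interior point $X_Y$. By (i), $\nabla\psi(X_Y-Y)=0$. Hence $m(Y')\ge m(Y)-C|Y-Y'|^2$ for all small $Y,Y'$, and $m$ is constant. It follows that $\psi(X_0-Y)\ge\psi(X_0)$, which contradicts the sign of the Hessian.

(iii) Let $\ell$ be a nonconstant affine function which dominates $\max_{\varphi=t}h$ at two points $t'<t''$. Apply (i) and (ii) with $F(t)=\ell(t)+\eps(t-t')(t''-t)$ and let $\eps\to0$. This shows that $\ell$ dominates on $[t',t'']$. Constant $\ell$ follow by approximation.
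\end{proof}

The singular value expansion in the next proof is the classical method for separately analytic functions \cite{Za}. For its use with mixed Green kernels see \cite{OA1} and \cite{CJLT}.

\begin{lem}\label{cross}
Let $t<s$. On the finite points of $\{\varphi(x)<t,\ \varphi(y)>s\}$ there is a bisolution $K$, for $P_2$ in $x$ and $P_1^t$ in $y$, with $\p_{y_3}K=\p_{y_3}G_2$ for $y\in\Pi$ near $b$. It is outgoing in $x$ if $t>0$, and in $y$ if $s<0$.
\end{lem}

\begin{proof}
We shall choose a small $\eps>0$ and then a large $t_1$. Put
\[
t_0=2\log\eps,\qquad d=t_1-t_0,\qquad\ell(r)=(r-t_1)/d .
\]
Let $D=\Pi\cap\{\varphi>t_1+1\}\subset\Gamma_2$ and $\Omega_0=\HS\cap\{\varphi<t_0\}$. The operator $S:H^2_0(D)\to L^2(\Omega_0)$, $Sf=u_1^f|_{\Omega_0}$, is compact and injective. Choose an orthonormal basis $f_m$ and an orthonormal sequence $g_m$ with $Sf_m=\sigma_mg_m$, $\sigma_m>0$. Let $v_m(y)=\int_{\Omega_0}\ov{g_m(x)}G_1(x,y)\,dx$. Then
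\begin{equation}\label{dual}
-\int_Df\,\p_3v_m=(Sf,g_m)=\sigma_m(f,f_m).
\end{equation}
We set
\begin{equation}\label{series}
K(x,y)=\sum_m\sigma_m^{-1}u_2^{f_m}(x)v_m(y),
\end{equation}
summed in the blocks $I_n=\{m\,|\,e^{-n-1}<\sigma_m\le e^{-n}\}$. It suffices to prove locally uniform convergence. Indeed, \eqref{dual} then gives $-\int_Df\,\p_{y_3}K\,dy=u_2^f$, and limits of outgoing solutions are outgoing.

Choose any unit vector $(c_m)_{m\in I_n}$ for each nonempty block. Let $h_1,h_2,h_3$ be the profiles of $\sum_{I_n}c_mu_1^{f_m}$, $\sum_{I_n}c_mu_2^{f_m}$ and $\sum_{I_n}c_mv_m$.

\emph{The bound for $h_2$.} We have $h_1\le-1$ on $\{\varphi<t_0\}$. By Lemma \ref{profile} (iii), $h_1\le\ell(\max(\varphi,t_0))$ on $\{\varphi\le t_1\}$. At a point of $\Gamma_1\cap\{\varphi\le t_1\}$ the first two sequences have the same Neumann data. Using \eqref{holder} on shrinking balls we get $h_2\le\theta h_1+(1-\theta)h_2$ there, that is, $h_2\le h_1$.

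Fix $\chi\in C_0^\infty(\R^3,[0,1])$, equal to one near $a$, with $b\notin\supp\chi$ and $\Pi\cap\supp\chi\subset\Gamma_1$. For $x_3\le0$ let
\[
\varphi_\eps(x)=\log\frac{|x-a-\eps\chi(x)e_3|}{|x-b|},\qquad F(r)=r+\sqrt\eps\,\log\frac{1+e^{-t_0}}{1+e^{-r}} .
\]
For small $\eps$ we have $F(\varphi_\eps)\ge\varphi_\eps\ge\max(\varphi,t_0)$. Off $\supp\nabla\chi$ we have $\cQ\varphi_\eps=0$. On this compact set $\cQ\varphi_\eps=O(\eps)$, while $F''|\nabla\varphi_\eps|^2\le-c\sqrt\eps$. Thus $\cQ(F\circ\varphi_\eps)<0$.

Consider $h_2-\ell(F(\varphi_\eps))$ on the compact set $\{x_3\le0,\ \varphi\le t_1\}\cup\{\infty\}$. It is nonpositive on $\Gamma_1$ and on $\{\varphi=t_1\}$. Near $\infty$ and near $\Pi\setminus\Gamma_1$ it equals $h_2-\ell(F(\varphi))$, which is even in $x_3$. A positive maximum would therefore contradict Lemma \ref{profile} (i) or (ii). Since $e^{\varphi_\eps}\le e^\varphi+C\eps$ and $\sqrt\eps\,t_0\to0$, we can fix $\eps$, independently of $t_1$, so that
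\[
h_2\le\ell(t')\quad\text{on }\{\varphi\le t\},\qquad t'=(t+s)/2 .
\]

\emph{The bound for $h_3$.} On $(t_0,\infty)$ the function $\max_{\varphi=r}h_3$ is convex and bounded, hence nonincreasing. So $M(r)=\max_{\varphi\ge r}h_3$, which is its maximum with $h_3(b)$, is convex too. By \eqref{dual} the third sequence has Neumann data of norm at most $e^{-n}$ in $H^{-2}(D)$. Apply \eqref{holder} to balls about $b$ of radius comparable to $e^{-t_1}$. With $C_0$ and $\theta$ independent of $t_1$, this gives
\[
M(t_1+C_0)\le-\theta+(1-\theta)M(t_1-C_0).
\]
Write $M(t_1-C_0)=-\sigma(d-C_0)$, where $\sigma\geq0$. Since $M\le0$, convexity gives $M(t_1+C_0)\ge-\sigma(d+C_0)$ and $M(s)\le-\sigma(s-t_0)$. The first inequality implies $\sigma\ge1/(d+2C_0/\theta)$.

These bounds hold for every choice of the unit vectors. By Cauchy--Schwarz, the $n$th block of \eqref{series} is therefore at most $e^{n(\beta+o(1))}$ on compact sets, where
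\[
\beta=1+\ell(t')-\frac{s-t_0}{d+2C_0/\theta}=\frac{t'-t_0}{d}-\frac{s-t_0}{d+2C_0/\theta}.
\]
This is negative for large $t_1$.
\end{proof}

\begin{prop}\label{global}
If $\Gamma_1$ and $\Gamma_2$ are not separated, there is a bisolution $K$ on $\{y\ne x,\tilde x\}$, for $P_2$ in $x$ and $P_1^t$ in $y$, which is outgoing in each variable and satisfies
\begin{equation}\label{Kdata}
\p_{x_3}K=\p_{x_3}G_1\ \text{ for }x\in\Gamma_1,\qquad\p_{y_3}K=\p_{y_3}G_2\ \text{ for }y\in\Gamma_2 .
\end{equation}
\end{prop}

\begin{proof}
By unique continuation in $y$, the kernels of Lemma \ref{cross} combine to a kernel $K_{ab}$ on $\mathcal W_{ab}=\{\varphi(x)<\varphi(y)\}$. For $x\in\Gamma_1$, the functions $\p_{x_3}K_{ab}(x,\cdot)$ and $\p_{x_3}G_1(x,\cdot)$ have the same Cauchy data near $b$, by \eqref{kerdata}. This gives the first identity of \eqref{Kdata} on $\mathcal W_{ab}$. The second follows in the same way from the Cauchy data near $a$.

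The intersection of two round balls in $\R^3\cup\{\infty\}$ is connected, even after $\infty$ is removed. Unique continuation in $y$ thus shows that $K_{ab}=K_{a'b}$ where both are defined. Similarly $K_{ab}=K_{ab'}$. Given $x\neq y$, let $\varrho(z)=|x-z|/|y-z|$. Then $(x,y)\in\mathcal W_{ab}$ means $\varrho(a)<\varrho(b)$. If $(x,y)\in\mathcal W_{ab}\cap\mathcal W_{a'b'}$ and, say, $\varrho(a)\le\varrho(a')$, then $(x,y)\in\mathcal W_{ab'}$. Hence $K_{ab}=K_{ab'}=K_{a'b'}$ at $(x,y)$, and we obtain a single kernel $K$ on the union of all the $\mathcal W_{ab}$.

Suppose that $y\ne x,\tilde x$ and that $(x,y)$ is not in this union. Then there is $c\in(0,\infty)$ with $\varrho\ge c$ on $\Gamma_1$ and $\varrho\le c$ on $\Gamma_2$. The polynomial $|x-z|^2-c^2|y-z|^2$ does not vanish identically on $\Pi$. Its zero set is thus a circle or a line separating the open sets $\Gamma_1$ and $\Gamma_2$, which is excluded.

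Finally, expand $K(x,\cdot)$ for large $|y|$ in the $J_\alpha$ and $H_\alpha$. The coefficients are entire solutions of $P_2$. Those of the $J_\alpha$ vanish for $x$ near $a$, by Lemma \ref{cross}, and hence for all $x$. So $K$ is outgoing in $y$, and likewise in $x$.
\end{proof}

\subsection{Sets that are not separated}

\begin{proof}[Proof of Theorem \ref{main} in case (b)]
Let $K$ be given by Proposition \ref{global}, and place the origin at the centre of $B$. Since $K$ is outgoing, there are matrices $\Theta$ and $\Theta'$ such that
\[
K(x,y)=\begin{cases}2i\sum_\alpha(\Psi_2\Theta J_\alpha)(x)\,H_\alpha(y),&|y|>|x|,\ y\notin\ov B,\\[2pt]
2i\sum_\beta H_\beta(x)\,(\Psi_1'\Theta'J_\beta)(y),&|x|>|y|,\ x\notin\ov B .\end{cases}
\]
Comparing \eqref{Kdata} with \eqref{addition} gives $N_2\Theta=N_1$ and $N_1'\Theta'=N_2'$. As $K$ is locally bounded, \eqref{bessel} and \eqref{scat} give
\[
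\|\Theta_{ml}\|\le C^{m+l}\gamma_l/\gamma_m,\qquad\|\Theta'_{lm}\|\le C^{m+l}\gamma_m/\gamma_l .
\]
We shall prove that $\Theta'=\Theta^t$. Then $\|\Theta_{ml}\|\le C^{m+l}$, so $\Theta$ is a transfer matrix for any two discs in $\Gamma_1$ and $\Gamma_2$ with disjoint closures. The same holds with $P_1$ and $P_2$ interchanged, and Proposition \ref{criterion} gives the theorem.

Let $\Omega=\{R_1<|x|<R_2\}$ be a shell whose closure lies outside $\ov B$, and let $\Phi(z)=\cos|z|/(4\pi|z|)$. For $x,y\in\Omega$ put
\[
K_*(x,y)=\int_{\p\Omega}\big(\Phi(y-z)\p_{n_z}K(x,z)-K(x,z)\p_{n_z}\Phi(y-z)\big)\,dS(z).
\]
This is an analytic bisolution of the Helmholtz equation on $\Omega\times\Omega$. By the addition formula for $\Phi$, the outer sphere contributes $2i\sum(\Psi_2\Theta J_\alpha)(x)J_\alpha(y)$. The contribution of the inner sphere is outgoing in $x$. Hence, when $K_*$ is expanded in products of $J_\beta(x),H_\beta(x)$ with $J_\alpha(y),H_\alpha(y)$, the coefficient of $J_\beta(x)J_\alpha(y)$ is $2i\Theta_{\beta\alpha}$. Define $K_*'$ in the same way, integrating in the first variable of $K$. The corresponding coefficient of $K'_*$ is $2i\Theta'_{\alpha\beta}$. By unique continuation it suffices to show that
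\[
F=\p_{x_3}\p_{y_3}(K_*-K_*')
\]
vanishes on $\Pi\times\Pi$ near a point of the diagonal.

Let $x\in\Pi\cap\Omega$ and $\kappa(z)=(\p_{x_3}K)(x,x+z)$. Green's formula in $\Omega$ minus a small ball about $x$ gives
\[
\p_{x_3}(K-K_*)(x,y)=\sum_\alpha b_\alpha(x)Z_\alpha(y-x),\qquad b_\alpha(x)=\int_{|z|=\rho}(J_\alpha\p_n\kappa-\kappa\,\p_nJ_\alpha)\,dS .
\]
The integral does not depend on the small radius $\rho$. Therefore
\begin{equation}\label{bdecay}
|b_\alpha(x)|\le C_\eps\gamma_{|\alpha|}\eps^{|\alpha|}\quad\text{for every }\eps>0,
\end{equation}
locally uniformly in $x$. Since $K$ is analytic outside $\ov B$ in both variables, the same integral with fixed $\rho$ extends $b_\alpha$ to a fixed complex neighbourhood, with the bound $C^{|\alpha|}\gamma_{|\alpha|}$. By the two constants theorem, \eqref{bdecay} persists at the points $x+se$, where $e\in\Pi$ is a unit vector and $s\in\C$ is small. In the same way $\p_{y_3}(K-K_*')=\sum b'_\alpha(y)Z_\alpha(x-y)$ for $y\in\Pi$, with the same bounds.

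Regard $Y_\alpha$ as homogeneous of degree zero. For small $s>0$ we obtain
\[
F(x,x+se)=\sum_\alpha\frac{y_{|\alpha|}(s)}s\Big(b'_\alpha(x+se)(\p_3Y_\alpha)(-e)-b_\alpha(x)(\p_3Y_\alpha)(e)\Big).
\]
By \eqref{bessel} and \eqref{bdecay} both sides are holomorphic for small complex $s\ne0$, so the identity holds for these $s$. Replace $(s,e)$ by $(-s,-e)$. The left side is unchanged. The right side changes sign, because $y_{|\alpha|}$ and $\p_3Y_\alpha$ both have parity $(-1)^{|\alpha|+1}$. Thus $F=0$ near the diagonal.
\end{proof}

\subsection{Failure at zero frequency}\label{sec:zero}

For $k=0$ and $q\ge0$, replace the radiation condition in \eqref{bvp} by $u\to0$. The following example is in the spirit of \cite{DKN1}, \cite{DKN2}.

\begin{prop}
Let $k=0$. Let $q_1\ge0$ be a nonzero smooth radial function supported in $2<|x|<3$, and let $q_2(x)=4q_1(2x)$. Then \eqref{data} holds with $A_j=0$, $\Gamma_1=\Pi\cap\{|x|<1\}$ and $\Gamma_2=\Pi\cap\{|x|>3\}$.
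\end{prop}

\begin{proof}
Let $\phi_l$ be the solution of the radial equation of degree $l$ for $q_1$ which equals $r^l$ near zero. For $r>3$ it equals $c_lr^l+c_l'r^{-l-1}$, and $c_l\ne0$ since $q_1\ge0$. Separation of variables gives
\[
G_1(x,y)=2\sum_l\sum_{|\alpha|=l}\frac{|x|^l|y|^{-l-1}}{(2l+1)c_l}\,Y_\alpha(x/|x|)Y_\alpha(y/|y|),\qquad|x|<1,\ |y|>3 .
\]
The corresponding solution for $q_2$ is $2^{-l}\phi_l(2r)$, which has the same coefficient $c_l$. So $G_1=G_2$ in this region.
\end{proof}

\section{Appendix}

Here $P$, $P_1$ and $P_2$ are operators as in Section 2.

\subsection{Carleman estimates}

Suppose $Pu=0$ in $\Omega$, $\Omega'\subset\subset\Omega$, and $\omega>0$ is a Lipschitz weight with $|\nabla\omega|\le\sigma\omega$, $\sigma\ge1$. Testing the equation with $\chi^2\omega^2\ov u$, for a cutoff $\chi$, gives
\begin{equation}\label{cacc}
\|\omega\nabla u\|_{\Omega'}\le C\sigma\|\omega u\|_\Omega .
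\end{equation}
We also use H\"ormander's estimate \cite[Section 8.3]{Ho}. If $\nabla\phi(x_0)\neq0$ and $\cQ\phi(x_0)<0$, then for large $\tau$ and all $v\in H^2$ supported in a fixed small neighbourhood of $x_0$,
\begin{equation}\label{horm}
\tau^{3/2}\|e^{-\tau\phi}v\|\le C\|e^{-\tau\phi}Pv\| .
\end{equation}
The next estimate is of a standard type. We give the proof because the parameter $M$ matters. The function $v$ need not be odd.

\begin{lem}\label{radial}
Given $R>0$ there is $C$ such that, for $M\ge1$, $|\tau|\ge CM$ and $\omega=|x|^\tau e^{M|x|}$,
\[
M\big(\tau^2\|\omega v\|^2+\|\omega\nabla v\|^2\big)\le C\|\omega\Delta v\|^2
\]
for all $v\in H^2$ with compact support in $B_R\setminus\{0\}$.
\end{lem}

\begin{proof}
Put $|x|=e^t$, $\psi=(\tau-1)t+Me^t$ and $v=e^{-t/2-\psi}z$. On the spherical harmonics of degree $l$, with $\eta=l+1/2$, the norm $\|\omega\Delta v\|$ equals the $L^2(dt)$ norm of $(\p_t-\psi'-\eta)(\p_t-\psi'+\eta)z$. The two factors commute, and
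\[
\|(\p_t-\psi'-c)z\|^2=\|z'\|^2+\|(\psi'+c)z\|^2+M\|e^{t/2}z\|^2,\qquad c\in\R .
\]
Let the inner factor be the one with $|\psi'\pm\eta|=|\psi'|+\eta$, and note that $|\psi'|$ is comparable to $|\tau|$. For the outer factor keep only the last term of the identity. Then apply the identity to $e^{t/2}z$, with $c=1/2\pm\eta$. This bounds $M\int e^t\big(|z'|^2+(\tau^2+\eta^2)|z|^2\big)dt$. Summing over the harmonics, we get
\[
M\int\omega^2\big(\tau^2|x|^{-3}|v|^2+|x|^{-1}|\nabla v|^2\big)dx\le C\|\omega\Delta v\|^2,
\]
which implies the claim.
\end{proof}

Fixing $M$ large absorbs the lower order terms, so for large $\tau>0$
\begin{equation}\label{carlP}
\tau\||x|^\tau v\|\le C\||x|^\tau Pv\| .
\end{equation}
The weight vanishes to high order at the origin. A cutoff argument therefore extends \eqref{carlP} to all $v\in H^2$ with compact support in $B_R$.

\begin{lem}\label{cauchycarl}
Let $\Gamma$ be a neighbourhood of $0$ in $\Pi$ and let $R>0$. There is $C$ such that, if $\tau\ge C$ and $u_j$ are entire solutions of $P_ju_j=0$ with $\p_3u_1=\p_3u_2$ on $\Gamma$, then
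\[
\|(|x|+1/\tau)^{-\tau}u_2\|_{B_{2R}}\le C\tau\|\max(|x|,1/\tau)^{-\tau}u_1\|_{B_R}+C\||x|^{-\tau}u_2\|_{B_{4R}\setminus B_{3R}} .
\]
\end{lem}

\begin{proof}
Take radial cutoffs $\chi_1\in C_0^\infty(B_R)$, equal to one near $0$, and $\chi_2\in C_0^\infty(B_{4R})$, equal to one near $\ov{B_{3R}}$. The odd function $z=\chi_2u_2-\chi_1u_1$ has zero Cauchy data on $\Pi$ near $0$. Let $\chi$ be a radial cutoff of sufficiently small support, equal to one near $0$. Then $z_1=\chi z1_{\{x_3<0\}}$ belongs to $H^2(\R^3)$. Put $z_2=(1-\chi)z$.

Let $\varrho=|x-e_3/\tau|$. On $\HS$ we have
\[
\max(|x|,1/\tau)\le\varrho\le|x|+1/\tau .
\]
Apply Lemma \ref{radial} with exponent $-\tau$, to $z_1$ with centre $e_3/\tau$ and to $z_2$ with centre $0$. On $\supp(1-\chi)$ the two weights are comparable, with constants independent of $M$ and of $\tau\ge M$. Moreover $|\Delta z_i|\le|P_2z|+C(|z|+|\nabla z|)$, and the integrals for $z_2$ are twice those over $\HS$. Adding the two estimates and fixing $M$ large, we obtain
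\[
\tau\|\varrho^{-\tau}z\|_{\HS}\le C\|\varrho^{-\tau}P_2z\|_{\HS}.
\]
The equations for $u_1$ and $u_2$ give
\[
|P_2z|\le C(|u_1|+|\nabla u_1|)1_{\supp\chi_1}+C(|u_2|+|\nabla u_2|)1_{\supp\nabla\chi_2}.
\]
We remove the gradients by \eqref{cacc}, with $\omega=\max(|x|,1/\tau)^{-\tau}$. One can take $\sigma=\tau^2$ for $u_1$ and $\sigma=C\tau$ for $u_2$. Dividing by $\tau$ proves the lemma.
\end{proof}

\subsection{Unique continuation}

We use the H\"older stability of the elliptic Cauchy problem, see \cite[Chapter 3]{IsB}, in the following form. Let $B'\subset\subset B''$ be balls centred on $\Pi$, and let $\Gamma\subset\Pi\cap B'$ be a disc. There are $C$ and $\theta\in(0,1)$, depending only on these sets and on a bound for the coefficients, such that odd solutions of $Pu=0$ in $B''$ satisfy
\begin{equation}\label{holder}
\|u\|_{B'}\le C\|\p_3u\|_{H^{-2}(\Gamma)}^\theta\|u\|_{B''}^{1-\theta}.
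\end{equation}
The usual statement has the $L^2(\Gamma)$ norm. The form above follows by interpolation with $\|\p_3u\|_{H^{1/2}(\Gamma)}\le C\|u\|_{B''}$. By scaling, the same $\theta$ serves for $B'=B(x_0,\rho)$, $B''=B(x_0,2\rho)$ and $\Gamma=\Pi\cap B'$, for all $\rho\le1$.

In a connected open set, a solution vanishes if it vanishes on an open subset, or if its Cauchy data vanish on an open part of $\Pi$. We apply this to one variable at a time on products of balls. It shows that a bisolution $K$ on a connected open set vanishes if $\p_{x_3}\p_{y_3}K=0$ on a nonempty open part of $\Pi\times\Pi$.

\end{document}
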